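\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\EP}{$c_0$EP}

\theoremstyle{plain}\newtheorem{teo}{Theorem}[section]
\theoremstyle{plain}\newtheorem{prop}[teo]{Proposition}
\theoremstyle{plain}\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}\newtheorem{rem}[teo]{Remark}

\title[Monolithic dual balls and the $c_0$-extension property]{On monolithic dual balls and the $\mathbf{c_0}$-extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Correa proved that a Banach space whose closed dual unit ball is weak-star monolithic has the $c_0$-extension property with constant $2$. We give a short direct proof that uses only the Hahn--Banach and Banach--Alaoglu theorems. It involves no metrization and no reduction to a separable Banach space, and it yields Sobczyk's theorem as a special case. We also shorten the deduction of Correa's independence theorem for spaces of continuous functions on Corson compacta.
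\end{abstract}

\maketitle

\begin{section}{Introduction}

By a theorem of Sobczyk \cite{Sobczyk}, a bounded operator from a subspace of a separable Banach space into $c_0$ can be extended to the whole space, at the cost of at most doubling its norm. Many proofs are known (see the survey \cite{AtoB}), the usual one being due to Veech \cite{Veech}. A Banach space $X$, separable or not, has the {\it $c_0$-extension property} (\EP) when all bounded operators from its closed subspaces into $c_0$ extend to bounded operators from $X$ into $c_0$. The terminology comes from Correa and Tausk, who recorded in \cite[Proposition~2.2]{c0EP} that Veech's method gives the \EP\ for weakly compactly generated spaces. Earlier, Molt\'o \cite{Molto} had obtained the complementation of copies of $c_0$ from a topological condition on the closed dual unit ball $B_{X^*}$. Recall that a compact Hausdorff space is called {\it monolithic} when all of its separable subspaces are second countable. The main theorem of Correa's paper \cite[Theorem~2.5]{Correa} states that $X$ has the \EP, with constant $2$, as soon as $B_{X^*}$ is monolithic in the weak-star topology ($w^*$-topology).

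The purpose of this note is to prove that theorem more simply (Theorem~\ref{main}). The proof in \cite{Correa}, which is the only one we know in print, is a reduction to the separable case. It combines Urysohn's metrization theorem, the bipolar theorem and the duality between separability of a seminormed space and metrizability of its dual ball to show that bounded operators $X\to\ell_\infty$ have separable range. The extension itself is then supplied by Sobczyk's theorem. The proof below uses none of these four results. It is no longer than Veech's argument for the separable case, as written in \cite[Proposition~2.2(a)]{c0EP}.

We take from Veech \cite{Veech} the idea of correcting Hahn--Banach extensions $\alpha_n$ of the coordinate functionals by using the fact that their cluster points vanish on the subspace. What we change is the set to which the hypothesis is applied: it is the closure of the {\it differences} $\alpha_n-\alpha_m$. This set already contains the corrected functionals and their intended limit $0$. A countable base at that single point is therefore enough, and a standard diagonal choice finishes the proof. In Remark~\ref{comparison} we compare this with two routine ways of shortening the argument of \cite{Correa}.

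The other result announced in the abstract of \cite{Correa} is that $ZFC$ does not decide whether $C(K)$ has the \EP\ for all Corson compacta $K$. Besides the main theorem, it depends on the failure of the \EP\ for $\ell_1(\omega_1)$, which is obtained in \cite{Correa} by way of scattered compacta, Eberlein compacta and the Cantor cube $2^{\omega_1}$. In Proposition~\ref{l1} we prove this failure directly, by adapting Whitley's proof \cite{Whitley} that $c_0$ is not complemented in $\ell_\infty$. The independence theorem is deduced in Section~\ref{CK}.

\end{section}

\begin{section}{General Results}

As in \cite{Correa}, the scalars are real. All topological terms applied to subsets of $X^*$ refer to the $w^*$-topology.

\begin{defin}
Given $\lambda\ge1$, a Banach space $X$ has the {\it $\lambda$-\EP} if, for each closed subspace $Y$ of $X$ and each bounded operator $T:Y\to c_0$, there is a bounded operator $\tilde T:X\to c_0$ with $\tilde T|_Y=T$ and $\Vert\tilde T\Vert\le\lambda\Vert T\Vert$.
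\end{defin}

Recall that a point is a {\it cluster point} of a sequence if each of its neighborhoods contains the $n^{th}$ term for infinitely many $n$. Continuous maps, such as translations of $X^*$ and evaluations at points of $X$, preserve cluster points. By the Banach--Alaoglu theorem, every bounded sequence in $X^*$ has a cluster point.

\begin{teo}[Correa]\label{main}
Every Banach space $X$ for which $B_{X^*}$ is $w^*$-monolithic has the $2$-\EP.
\end{teo}
\begin{proof}
Let $T:Y\to c_0$ be a nonzero bounded operator on a closed subspace $Y$ of $X$, scaled so that $\Vert T\Vert=\frac12$. By the Hahn--Banach theorem, there are $\alpha_n\in\frac12B_{X^*}$ with $T(y)=\big(\alpha_n(y)\big)_{n\ge1}$ for $y\in Y$. The set
\[D=\overline{\{\alpha_n-\alpha_m: n,m\ge1\}}\]
is a separable subspace of $B_{X^*}$ containing $0$, so $0$ has a neighborhood base $V_1\supset V_2\supset\cdots$ in $D$. Put $V_0=B_{X^*}$. For each $n$, let $k_n$ be the largest $k\in\{0,\ldots,n\}$ such that some element of $V_k$ agrees with $\alpha_n$ on $Y$, and let $\beta_n\in V_{k_n}$ be such an element.

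We claim that $k_n\to\infty$. Otherwise, there are an integer $k$ and an infinite set $N$ with $k_n<k\le n$ for all $n\in N$. Let $\alpha$ be a cluster point of $(\alpha_n)_{n\in N}$. It vanishes on $Y$, because $T$ takes values in $c_0$. The functionals $\alpha_n-\alpha$, $n\in N$, cluster at $0$, and they belong to $D$ because $\alpha\in\overline{\{\alpha_m:m\ge1\}}$. Hence $\alpha_n-\alpha\in V_k$ for some $n\in N$. This functional agrees with $\alpha_n$ on $Y$, contradicting the maximality of $k_n$.

Thus $\beta_n\to0$, and $\tilde T(x)=\big(\beta_n(x)\big)_{n\ge1}$ defines an extension $\tilde T:X\to c_0$ of $T$ with $\Vert\tilde T\Vert\le1=2\Vert T\Vert$.
\end{proof}

\begin{rem}\label{comparison}
Two routine shortenings of the proof in \cite{Correa} start from the closure $K$ of $\{\alpha_n:n\ge1\}$, which is compact by the Banach--Alaoglu theorem and carries a compatible metric $d$ by Urysohn's theorem.
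\begin{enumerate}
\item[(a)] One can factor the operator $x\mapsto\big(\alpha_n(x)\big)_{n\ge1}$ through $C(K)$, use the separability of $C(K)$, and quote Sobczyk's theorem. This leaves the whole construction of the extension inside the quoted theorem.

\item[(b)] One can run Veech's argument in $(K,d)$: show that the distance from $\alpha_n$ to $K\cap Y^\perp$ tends to $0$, and choose $\gamma_n\in K\cap Y^\perp$ with $d(\alpha_n,\gamma_n)\to0$. As $d$ need not be translation invariant, one then uses the uniform continuity of continuous functions on $K$ to conclude that $\alpha_n-\gamma_n\to0$.
\end{enumerate}
Written out in full, with Veech's proof of Sobczyk's theorem in (a), each of these contains a Hahn--Banach extension, a cluster point argument and a choice of nearly optimal functionals. The proof of Theorem~\ref{main} consists of those three steps alone. It is closest to (b), from which it removes the metrization theorem and the uniform continuity step.
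\end{rem}

For a set $I$, let $\Sigma(I)$ be the space of countably supported elements of $\R^I$, with the product topology. A {\it Corson compactum} is a compact space that embeds in some $\Sigma(I)$, and $X$ is {\it weakly Lindel\"of determined} (WLD) when $B_{X^*}$ is a Corson compactum.

\begin{cor}[Sobczyk, Correa]\label{WLD}
Separable Banach spaces, and more generally WLD Banach spaces, have the $2$-\EP.
\end{cor}
\begin{proof}
If $X$ is separable, then evaluation along a dense sequence embeds $B_{X^*}$ in $\R^{\mathbb N}$, so $X$ is WLD. The elements of a separable subspace of $\Sigma(I)$ are all supported in one countable subset of $I$, so such a subspace is second countable. Hence Corson compacta are monolithic and Theorem~\ref{main} applies.
\end{proof}

We turn to the negative result needed in the next section, which is \cite[Corollary~2.9]{Correa}. The counting argument follows Whitley \cite{Whitley}.

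\begin{prop}[Correa]\label{l1}
No Banach space with the \EP\ contains an isomorphic copy of $\ell_1(\omega_1)$.
\end{prop}
\begin{proof}
The \EP\ passes to closed subspaces and is invariant under isomorphisms. So it suffices to show that it fails for $X=\ell_1(J)$, where $J$ is the set of finite subsets of $\omega_1$. Denote the unit vectors of $X$ by $e_F$, $F\in J$. Fix infinite sets $A_i\subset\mathbb N$, $i<\omega_1$, with pairwise finite intersections, and let $S:X\to\ell_\infty$ be the bounded operator that sends $e_F$ to the characteristic function of $\bigcup_{i\in F}A_i$. The closed subspace $Y=S^{-1}[c_0]$ contains $e_F-\sum_{i\in F}e_{\{i\}}$ for every $F\in J$, since $S$ maps this vector to a finitely supported sequence.

Suppose that $S|_Y$ has a bounded extension $\tilde T:X\to c_0$. Set $R=S-\tilde T$ and $u_i=R(e_{\{i\}})$. As $R$ vanishes on $Y$, we have:
\begin{equation}\label{bounded}
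\Big\Vert\sum_{i\in F}u_i\Big\Vert=\Vert R(e_F)\Vert\le\Vert R\Vert,\quad\text{for all $F\in J$}.
\end{equation}
Each $u_i$ differs from the characteristic function of $A_i$ by an element of $c_0$, so one of its coordinates exceeds $\frac12$. There are only countably many coordinates, so the same one exceeds $\frac12$ for infinitely many $i$. This contradicts \eqref{bounded}.
\end{proof}

\end{section}

\begin{section}{The \EP\ for $C(K)$ spaces}
\label{CK}

We now recover \cite[Theorem~3.5]{Correa}. As in that paper, the set-theoretic input is due to Argyros, Mercourakis and Negrepontis \cite[Section~3]{AMN}:
\begin{enumerate}
\item[(i)] Under Martin's axiom and the negation of the continuum hypothesis ($MA+\neg CH$), the space $C(K)$ is WLD for every Corson compactum $K$.

\item[(ii)] Under $CH$, there is a Corson compactum $K$ for which $\ell_1(\omega_1)$ embeds isomorphically in $C(K)$.
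\end{enumerate}

\begin{teo}[Correa]
The statement that $C(K)$ has the \EP\ for every Corson compactum $K$ is independent of $ZFC$.
\end{teo}
\begin{proof}
It holds under $MA+\neg CH$, by (i) and Corollary~\ref{WLD}. It fails under $CH$, by (ii) and Proposition~\ref{l1}.
\end{proof}

\end{section}

\end{document}
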